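# The statistical and computational limits of model checking for sparse high-dimensional regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for testing the fit of an $s$-sparse linear or logistic model against smooth nonparametric departures, when $p\gg n$ and the design distribution is unknown. The rate is the one without nuisance parameters plus $s\log p/n$. Classical power therefore survives well beyond the usual barrier $s\approx\sqrt n$. A second test runs in polynomial time and attains a rate that is slower once $s$ passes $\sqrt n$. Under the bipartite planted clique conjecture, no polynomial-time test improves on it by more than logarithmic factors. Both tests adapt to the smoothness and location of the departure.

## 1. Introduction

Given $n$ independent copies of $(X,Y)\in\mathbb R^p\times\mathbb R$, we want to test whether $E[Y|X]=\mu(X^\top\beta)$ for some $s$-sparse $\beta$. How small a lack of fit can be detected, and how much does the unknown $\beta$ cost?

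### Previous results

*Fixed dimension.* For $\alpha$-smooth departures in $d$ variables, with $\alpha\ge d/4$, the minimax separation rate is $n^{-2\alpha/(4\alpha+d)}$. Estimating $\beta$ costs nothing [1, 2, 3].

*High dimension without a nuisance parameter.* Gayraud and Ingster [4] and Kotekal and Gao [5] found the cost of not knowing which variables carry a smooth signal.

*High-dimensional model checks.* Shah and Bühlmann [6] and Janková et al. [7] introduced residual prediction tests. The level guarantee in [7] requires $s\log p=o(\sqrt n)$. Tan, Tang and Zhu [8] combine martingale-transformed empirical processes with a local smoothing test, in order to detect both low and high frequencies. They assume $(s\log p)^4=o(n)$ and a linear conditional mean condition on the design. They prove power against fixed directions of departure, and they ask whether data splitting can be avoided. Escanciano [9] develops kernel tests with orthogonal moments and cross-fitting. To my knowledge, no minimax rate was known for this problem.

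*Finite-dimensional targets.* For one coefficient, Cai and Guo [10] obtained the rate $n^{-1/2}+s\log p/n$. Mitra and Zhang [11] study groups of coefficients, where the debiasing error accumulates with the group size. Xie and Huang [12] give evidence of computational barriers for linear functionals with general loadings.

### New results

A nonparametric test must examine polynomially many directions at once. We show that the nuisance cost $s\log p/n$ need only be paid once for all of them. Under the conjecture, this is impossible in polynomial time. With $\kappa=2\alpha/(4\alpha+d)$, and ignoring logarithms, the rates are:

| Sparsity | Minimax rate | Polynomial-time rate |
|---|---|---|
| $s\le n^{1/2}$ | $n^{-\kappa}$ | $n^{-\kappa}$ |
| $n^{1/2}\le s\le n^{1-\kappa}$ | $n^{-\kappa}$ | $(s/n)^{2\kappa}$ |
| $n^{1-\kappa}\le s\ll n$ | $s/n$ | $(s/n)^{2\kappa}$ |

For example, take a Lipschitz interaction between two unknown variables and $s=n^{2/3}$. The two rates are $n^{-1/3}$ and $n^{-2/9}$.

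We need no linear conditional mean condition, no sparsity of the precision matrix, and no model for the noise variance. In the linear model the polynomial-time test needs no data splitting.

## 2. Setting and theorems

Fix integers $d,r\ge1$, a smoothness $\alpha\in[d/2,r]$, an error level $\gamma\in(0,1)$, and a constant $M$ that is large enough in terms of $d$. Let $n\to\infty$ with $p\ge n$ and $s\ge1$. Put
$$\ell=\log p,\qquad \delta^2=s\ell/n,$$
and assume $\delta^2\log n\to0$. The Euclidean norm is $|\cdot|$.

**Model.** Let $Y=\mu(\eta(X))+\varepsilon$ with $E[\varepsilon|X]=0$. The link is known and satisfies $1/M\le\mu'\le M$ and $|\mu''|\le M$. For all unit vectors $v$, assume
$$Ee^{(v^\top X)^2/M^2}\le2,\qquad E(v^\top X)^2\ge1/M,\qquad E[e^{\varepsilon^2/M^2}|X]\le2. \tag{B}$$
The *linear model* has $\mu(t)=t$. The *logistic model* has $Y\in\{\pm1\}$, $|\eta(X)|\le1$ and $\mu=\tanh$ on $[-1,1]$. Outside that interval, $\mu$ is extended so that the bounds above hold.

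**Null hypothesis $H_0$.** Condition (B) holds and $\eta(x)=x^\top\beta$ with $\|\beta\|_0\le s$.

To describe the alternatives, let $\mathcal C=[-1,1]^d$ carry the uniform probability measure, with $L^2$ norm $\|\cdot\|$. Functions on $\mathcal C$ are extended by zero. We use three objects.

- $L^2_\perp$ is the orthogonal complement of the affine functions in $L^2(\mathcal C)$.
- $\mathcal H^\alpha$ is the Hölder ball on $\mathcal C$. Derivatives of order less than $\alpha$ are bounded by $M$, and those of order $\lceil\alpha\rceil-1$ are $(\alpha-\lceil\alpha\rceil+1)$-Hölder with constant $M$.
- $\mathcal Z$ is a known list of at most $p^M$ efficiently computable maps $\mathbb R^p\to\mathbb R^d$. It contains all coordinate projections $x\mapsto x_J$ with $|J|=d$, and may contain other projections.

**Alternative $H_1(\rho)$.** Condition (B) holds and
$$\eta(x)=x^\top\beta+g(\zeta(x)),\qquad \|\beta\|_0\le s,\quad \zeta\in\mathcal Z,\quad g\in\mathcal H^\alpha\cap L^2_\perp,\quad \|g\|\ge\rho.$$
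In addition, $Z=\zeta(X)$ satisfies:

- **(A1)** On $\mathcal C$, the density of $Z$ relative to the uniform measure lies in $[1/M,M]$.
- **(A2)** On $\{Z\in\mathcal C\}$, $E[e^{(v^\top X)^2/M^2}|Z]\le2$ for all unit $v$.
- **(A3)** $E(h(Z)-v^\top X)^2\ge\|h\|^2/M$ for all $h\in L^2_\perp$ and $v\in\mathbb R^p$.

Condition (A3) is identifiability. With (A1), it makes $\|g\|$ comparable to the $L^2$ distance from $E[Y|X]$ to the whole generalized linear family. Under (B) and (A1), it holds with some constant whenever
$$X=(Z,W),\qquad E\,\mathrm{Cov}(W|Z)\succeq cI. \tag{1}$$
Indeed, let $D^2=E(h(Z)-a^\top Z-b^\top W)^2$. Then $|b|\le CD$, so $\|h-a^\top z\|\le CD$. Orthogonality gives $\|h\|+|a|\le CD$. Taking $h=0$ shows that (1) also yields the eigenvalue bound in (B). In particular, centered Gaussian designs with spectrum bounded above and below are covered.

The risk of a test $\varphi$ is
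$$\mathcal R(\varphi,\rho)=\sup_{H_0}P(\varphi=1)+\sup_{H_1(\rho)}P(\varphi=0).$$
Define
$$\rho_0=\Big(\frac{\sqrt\ell}{n}\Big)^{\frac{2\alpha}{4\alpha+d}}+\sqrt{\frac\ell n},\qquad
\rho_{\rm stat}=\rho_0+\frac{s\ell}{n},\qquad
\rho_{\rm comp}=\rho_0+\Big(\frac{s\ell}{n}\Big)^{\frac{4\alpha}{4\alpha+d}}.$$

**Theorem 1 (minimax rate).**

(a) There are a constant $A$ and a test $\varphi$, not depending on $\alpha$, with $\limsup\mathcal R(\varphi,A\rho_{\rm stat})\le\gamma$.

(b) Let $p\ge s^3$. In both the linear and the logistic model, there is $c>0$ such that every test has $\liminf\mathcal R(\varphi,c\rho_{\rm stat})\ge1$.

The computational lower bound uses a conjecture of Brennan and Bresler [13, Section 2].

**Bipartite planted clique conjecture.** Let $m$ and $p'$ be polynomially related, with $k=o(\sqrt m)$ and $s=o(\sqrt{p'})$. Consider an $m\times p'$ matrix of independent fair bits, in which a uniformly random $k\times s$ submatrix may have been set to one. No randomized polynomial-time algorithm distinguishes the two cases with sum of error probabilities having $\limsup$ below $1/2$.

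As usual, algorithms may use real arithmetic and sample uniform and Gaussian variables.

**Theorem 2 (polynomial-time rate).**

(a) There are a constant $A$ and a test $\varphi$, not depending on $\alpha$ and computable in time polynomial in $p$, with $\limsup\mathcal R(\varphi,A\rho_{\rm comp})\le\gamma$. In the linear model it needs no data splitting.

(b) Assume the conjecture. Let $s^3\le p\le n^{C}$ and $s\le n^{1-c}$ for constants $C,c>0$. In both the linear and the logistic model, every randomized polynomial-time test has
$$\limsup\mathcal R(\varphi,\rho_{\rm comp}/\log^5n)\ge1/2.$$

The restriction $\alpha\ge d/2$ in Theorem 1 is sharp.

**Proposition 3.** Let $d/4<\alpha<d/2$, $p\ge s^3$ and $s\ell\ge n^{2/3}$. Then Theorem 1(b) holds with $\rho_{\rm stat}$ replaced by $(\delta^3/\sqrt n)^{2\alpha/(4\alpha+d)}$.

For polynomial $p$ and $\delta^2\asymp n^{-2\alpha/(4\alpha+d)}$, this lower bound exceeds $\rho_{\rm stat}$ by a power of $n$.

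Only Theorem 2(b) is conditional. The tests use $s$ and $M$, and their thresholds are conservative rather than asymptotically exact.

## 3. The tests

Each test uses a quadratic form in the residuals. We choose its matrix from the design so that the form is large on nonlinear functions and small on all sparse linear functions. Choosing weights from the design is an idea from debiasing [11, 14]. Deleting the diagonal, which removes the unknown noise variances, follows Zheng [15].

In Sections 3–5 we take two independent samples of size $n$. This changes only constants.

**Pilot estimator.** Let $\Psi'=\mu$, and let $E_n$ denote a sample average. On the first sample, let $\tilde\beta$ minimize
$$E_n[\Psi(X^\top b)-YX^\top b]+\lambda\|b\|_1,\qquad \lambda=C\sqrt{\ell/n},$$
with $C$ large. Let $\hat\beta$ keep the $s$ entries of $\tilde\beta$ of largest magnitude. On the second sample, form
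$$R_i=\frac{Y_i-\mu(X_i^\top\hat\beta)}{\mu'(X_i^\top\hat\beta)}.$$

**Approximation spaces.** A *level* is an integer $K=2^{jd}\le n$. Divide $\mathcal C$ into $K$ equal cubes. Let $V_K$ consist of the elements of $L^2_\perp$ that are polynomials of degree at most $r$ on each cube. Then $\dim V_K\le CK$, and $\|h\|_\infty\le C\sqrt K\|h\|$ on $V_K$.

The projection of $g\in\mathcal H^\alpha\cap L^2_\perp$ onto the piecewise polynomials lies in $V_K$. By Taylor's theorem, this projection $h$ satisfies
$$\|g-h\|\le CK^{-\alpha/d}. \tag{2}$$

**The matrix.** Let $\mathbf X$ be the design matrix, with columns $\mathbf X_j$. Bold letters denote vectors of sample values, so $\mathbf h=(h(\zeta(X_i)))_{i\le n}$. Put $\|a\|_n^2=|a|^2/n$. For a symmetric $n\times n$ matrix $Q$, let $Q^\circ$ be $Q$ with its diagonal set to zero, and put
$$q(a)=a^\top Qa/n,\qquad q^\circ(a)=a^\top Q^\circ a/n.$$
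For a constant $B$ and each pair $(\zeta,K)$, consider these constraints on the second sample:

- **(Q1)** $0\preceq Q\preceq BI$ and $\max_iQ_{ii}\le B(K+\ell)/n$.
- **(Q2)** $q(\mathbf h)\ge\|h\|^2/B$ for all $h\in V_K$.
- **(Q3)** $q(\mathbf Xv)\le B(K/n+\delta^2)|v|^2$ for all $2s$-sparse $v$.
- **(Q3′)** $\max_{j,k}|\mathbf X_j^\top Q^\circ\mathbf X_k|\le B\sqrt K\,\ell$.

The *exhaustive test* chooses $Q$ satisfying (Q1), (Q2) and (Q3). The *efficient test* uses (Q3′) in place of (Q3). In both cases $Q$ depends only on $\mathbf X$. Set $T_{\zeta,K}=q^\circ(R)$, or $T_{\zeta,K}=0$ if no $Q$ is found.

We take $B$ to be twice the constant in Lemma 5 below. For the efficient test the constraints form a semidefinite program of polynomial size. If they are feasible with $B/2$, the feasible set for $B$ contains a ball of inverse polynomial radius, and the ellipsoid method finds a solution.

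**Rejection rule.** Put
$$\nu_K=\frac{\sqrt{K\ell}+\ell}{n},\qquad
b_K=\begin{cases}K/n+\delta^2&\text{(exhaustive)},\\ K/n+\delta^2\sqrt K&\text{(efficient)}.\end{cases}$$
Reject if $T_{\zeta,K}>C_0(\nu_K+\delta^2b_K)$ for some $(\zeta,K)$.

For a nonlinear link we add a check for large departures. The set $\mathcal H=\bigcup_{\alpha\in[d/2,r]}\mathcal H^\alpha$ is precompact in the supremum norm. Let $\mathcal N\subset\mathcal H$ be a finite $\epsilon_0$-net, for a small constant $\epsilon_0$. Let $\mathcal F$ consist of the functions $x^\top u$, with $u$ a $2s$-sparse unit vector, and the functions $h\circ\zeta$, with $h\in\mathcal N$ and $\zeta\in\mathcal Z$. We also reject if, on the second sample,
$$T_\infty=\sup_{f\in\mathcal F}\big|E_n[(Y-\mu(X^\top\hat\beta))f(X)]\big|>\sqrt\delta.$$
The supremum over $u$ is computed by sorting.

## 4. Two lemmas

In Sections 4 and 5, constants depend only on $d,r,M,\gamma$. "With high probability" (w.h.p.) means with probability at least $1-\gamma/100$ for large $n$, uniformly over the hypothesis. Fewer than fifty such basic events are used under each hypothesis, and we work on their intersection. For example, Markov's inequality gives $E_nf^2\le CEf^2$ w.h.p. for any fixed $f$. We use the scalar and matrix Bernstein inequalities, the Hanson–Wright inequality and standard net arguments [16].

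Write $\mathbb D=E_n-E$. Fix at most $e^D$ subspaces of $\mathbb R^p$ of dimension at most $D$, where $\ell\le D\le n$. Bernstein's inequality and nets give, w.h.p.,
$$|\mathbb D[(u^\top X)(v^\top X)]|\le C\sqrt{D/n}\,|u||v| \tag{3}$$
whenever $u$ and $v$ lie in the same subspace. Taking $D=cn$ with $c$ small gives
$$c|v|\le\|\mathbf Xv\|_n\le C|v|\quad\text{for all $k_0$-sparse }v,\qquad k_0=\lfloor cn/\ell\rfloor\ge2s. \tag{4}$$

Under $H_0$ we set $g=0$.

**Lemma 4.** Under either hypothesis, w.h.p., $|\hat\beta-\beta|\le C(\delta+\|g\|)$.

*Proof.* Let $u=\tilde\beta-\beta$. W.h.p., $\|E_n[X\varepsilon]\|_\infty\le\lambda/2$ and $\|\mathbf g\|_n\le C\|g\|$. The optimality conditions give
$$E_n[(Y-\mu(X^\top\tilde\beta))X^\top u]\ge\lambda(\|\tilde\beta\|_1-\|\beta\|_1)\ge\lambda(\|u\|_1-2\sqrt s|u|).$$
The left side is at most $\frac\lambda2\|u\|_1+M\|\mathbf g\|_n\|\mathbf Xu\|_n-\|\mathbf Xu\|_n^2/M$. Hence
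$$\|\mathbf Xu\|_n^2+\lambda\|u\|_1\le C(\|g\|^2+\delta|u|).$$

Split $u$ into blocks of $k_0$ entries, in decreasing order of magnitude. The Euclidean norms of all blocks after the first sum to at most $\|u\|_1/\sqrt{k_0}$. So (4) gives
$$|u|\le C(\|\mathbf Xu\|_n+\lambda\|u\|_1)\le C\big(\|g\|+\sqrt{\delta|u|}+\|g\|^2+\delta|u|\big).$$
Since $\|g\|\le M$ and $\delta\to0$, we get $|u|\le C(\delta+\|g\|)$. Finally, $|\hat\beta-\tilde\beta|\le|u|$, because $\hat\beta$ is a best $s$-sparse approximation of $\tilde\beta$. ∎

**Lemma 5.** There are constants $c_1$ and $B$ with the following property. Fix an alternative, its map $\zeta$, and a level with $K\ell\le c_1n$. Then w.h.p. some $Q$ satisfies (Q1), (Q2), (Q3) and (Q3′).

*Proof.* Let $\phi=\phi(Z)$ be the vector of an orthonormal basis of $V_K$. Then $|\phi|^2\le CK$. Define
$$\Gamma=E[\phi X^\top](EXX^\top)^{-1},\qquad w=\phi-\Gamma X,\qquad Q_{ii'}=w_i^\top w_{i'}/n.$$
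The matrix $\Gamma$ may be dense and impossible to estimate. We use it only to prove feasibility.

We have $E[wX^\top]=0$ and $\|\Gamma\|_{\rm op}\le C$. By (A1) and (A3), the matrix $\Omega=E[ww^\top]=E[w\phi^\top]$ satisfies $I/M\preceq\Omega\preceq MI$. Also $q(\mathbf f)=|E_n[wf]|^2$ for every function $f$.

*Step 1: three deviation bounds.* Put $\Delta=\sqrt{K/n}+\delta$. For $|S|=2s$, let $U_S$ be spanned by the rows of $\Gamma$ and the coordinate vectors indexed by $S$. We claim that w.h.p., for all $v\in\bigcup_SU_S$,
$$\|\mathbb D[\phi\phi^\top]\|_{\rm op}\le C\sqrt{K\ell/n},\qquad
|\mathbb D[\Gamma XX^\top v]|\le C\Delta|v|,\qquad
|\mathbb D[\phi X^\top v]|\le C\Delta|v|. \tag{5}$$
The first bound is matrix Bernstein. The second is (3) with $D=C(K+s\ell)$.

For the third, let $\xi=E[X|Z]$. By (A2), $|\xi|\le M$ on $\{Z\in\mathcal C\}$. Write
$$\mathbb D[\phi X^\top v]=\mathbb D[\phi\xi^\top]v+E_n[\phi(X-\xi)^\top v].$$
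Since $E\|\mathbb D[\phi\xi^\top]\|_F^2\le CK/n$, Markov's inequality handles the first term.

For the second term, condition on values of $Z_1,\dots,Z_n$ that satisfy the first bound in (5). For unit $a$ and $v$, the variable $E_n[(a^\top\phi)(X-\xi)^\top v]$ is then centered and sub-Gaussian with variance proxy $C/n$, by (A2). A union bound over nets of total size $e^{C(K+s\ell)}$ proves the claim.

*Step 2: (Q1)–(Q3).* By (5) and $E[wX^\top]=0$,
$$|E_n[wX^\top v]|\le C\Delta|v|\qquad\text{for all }v\in\textstyle\bigcup_SU_S.$$
This gives (Q3).

Now apply these bounds with $v$ in the row space of $\Gamma$. Both $E_n[w\phi^\top]$ and $E_n[ww^\top]$ are then within $C(\sqrt{c_1}+\delta)$ of $\Omega$ in operator norm. For small $c_1$, this gives (Q2) and $\|Q\|_{\rm op}\le C$.

The vector $\Gamma X$ is sub-Gaussian in dimension at most $CK$. So w.h.p. $\max_i|w_i|^2\le C(K+\ell)$, which completes (Q1).

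*Step 3: (Q3′).* For unit $a$, the variable $(a^\top w_i)X_{ij}$ is centered. By (B) and (A2), its $m$th absolute moment is at most $m!\,C^mK^{(m-2)/2}$ for $m\ge2$.

For $I\subset\{1,\dots,n\}$, put $S_{I,j}=\sum_{i\in I}w_iX_{ij}$. The moment form of Bernstein's inequality gives
$$\|a^\top S_{I,j}\|_{L^\ell}\le C(\sqrt{n\ell}+\sqrt K\,\ell)\le C\sqrt{n\ell}.$$
Summing over coordinates with Minkowski's inequality gives $\big\||S_{I,j}|\big\|_{L^\ell}\le C\sqrt{Kn\ell}$.

Averaging over a uniformly random subset $I$, we have
$$\mathbf X_j^\top Q^\circ\mathbf X_k=\frac4n\,E_I\big[S_{I,j}^\top S_{I^c,k}\big].$$
For fixed $I$ the two factors are independent. The left side therefore has $L^\ell$ norm at most $C\sqrt K\,\ell$. It exceeds $e^3$ times this bound with probability at most $p^{-3}$. A union bound over $(j,k)$ finishes the proof. ∎

## 5. Proof of Theorems 1(a) and 2(a)

### A bound for every chosen matrix

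On the event (4), every chosen $Q$ satisfies
$$q(\mathbf Xv)\le Cb_K|v|^2\qquad\text{for all $2s$-sparse }v. \tag{6}$$
For the exhaustive test this is (Q3). For the efficient test, (Q3′) gives
$$q^\circ(\mathbf Xv)\le B\|v\|_1^2\sqrt K\,\ell/n\le2B\delta^2\sqrt K|v|^2,$$
and (Q1) bounds the diagonal part.

Condition (Q1) also gives $\|Q^\circ\|_{\rm op}\le B$ and $\|Q^\circ\|_F^2\le B^2(K+\ell)$. For every $a\in\mathbb R^n$, it gives
$$|q(a)-q^\circ(a)|\le C\tfrac{K+\ell}{n}\|a\|_n^2,\qquad
\|Q^\circ a\|_n^2\le Cq(a)+C\tfrac{K+\ell}{n}\|a\|_n^2. \tag{7}$$
Note that $(K+\ell)/n\le b_K$.

Let $v=\beta-\hat\beta$, $G=\|g\|$ and $f(x)=x^\top v+g(\zeta(x))$. Then $R=\mathbf F+\tilde\varepsilon$, where
$$F(x)=\frac{\mu(\eta(x))-\mu(x^\top\hat\beta)}{\mu'(x^\top\hat\beta)},\qquad
\tilde\varepsilon_i=\frac{\varepsilon_i}{\mu'(X_i^\top\hat\beta)}.$$
Taylor's theorem gives $|F|\le C|f|$ and $|F-f|\le Cf^2$. By Lemma 4 and Markov's inequality, w.h.p.,
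$$|v|+\|\mathbf F\|_n\le C(\delta+G),\qquad
\|\mathbf F-\mathbf f\|_n\le C(\delta^2+\|g\|_\infty G). \tag{8}$$

Given the first sample and $\mathbf X$, the $\tilde\varepsilon_i$ are independent, centered and uniformly sub-Gaussian. There are at most $p^{M+1}$ pairs $(\zeta,K)$. The Hanson–Wright and Hoeffding inequalities therefore give, w.h.p. and for all pairs at once,
$$|q^\circ(\tilde\varepsilon)|\le C\nu_K,\qquad
|\tilde\varepsilon^\top Q^\circ\mathbf F|/n\le C\sqrt{\ell/n}\,\|Q^\circ\mathbf F\|_n.$$
Expand $q^\circ(\mathbf F+\tilde\varepsilon)$, and use (7), (8) and the arithmetic–geometric mean inequality. This yields
$$|T_{\zeta,K}-q(\mathbf F)|\le\tfrac12q(\mathbf F)+C\big(\nu_K+b_K\delta^2+b_KG^2\big). \tag{9}$$

Finally, given the first sample, $e=Y-\mu(X^\top\hat\beta)$ is uniformly sub-Gaussian, since $|v|\le C$. Bernstein's inequality and nets give, w.h.p.,
$$\sup_{f'\in\mathcal F}|\mathbb D[ef']|\le C\delta. \tag{10}$$

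### Level

Under $H_0$ we have $G=0$. By (6), (8) and $b_K\ge\delta^2$,
$$q(\mathbf F)\le2q(\mathbf Xv)+2B\|\mathbf F-\mathbf f\|_n^2\le Cb_K\delta^2.$$
So (9) shows that no $T_{\zeta,K}$ exceeds its threshold when $C_0$ is large.

Also $|E[ef']|\le C|v|\le C\delta$ for $f'\in\mathcal F$. By (10), $T_\infty\le C\delta<\sqrt\delta$.

### Power against small departures

Let $\rho$ be $\rho_{\rm stat}$ for the exhaustive test and $\rho_{\rm comp}$ for the efficient test. Suppose $A\rho\le G\le c_0$, where $c_0$ is a small constant and $A\ge M^2$.

Put $\varrho=G/\sqrt A$, so that $\sqrt A\rho\le\varrho\le1$. Let $K$ be the smallest power of $2^d$ with $K^{-\alpha/d}\le\varrho$. Since $\alpha\ge d/2$,
$$K\le2^d\varrho^{-d/\alpha}\le2^d\varrho^{-2}.$$
From $\varrho\ge\sqrt A\rho_0$ we obtain
$$\frac{K\ell}{n}\le\frac CA,\qquad \nu_K\le C\varrho^2,\qquad \frac Kn\le\sqrt K\,\nu_K\le C\varrho.$$
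From $\varrho\ge\sqrt A\,\delta^2$ we obtain $\delta^2\sqrt K\le C/\sqrt A$. For the efficient test we also have $\varrho\ge\delta^{8\alpha/(4\alpha+d)}$, which gives $\delta^4\sqrt K\le C\varrho^2$. Thus, for both tests,
$$\nu_K+\delta^2b_K\le CG^2/A,\qquad b_K\le C/\sqrt A. \tag{11}$$

For large $A$, Lemma 5 applies. So w.h.p. a matrix is found for the true $\zeta$ and this $K$. Let $h$ be as in (2). W.h.p., $\|\mathbf g-\mathbf h\|_n\le C\varrho$.

Since $\sqrt q$ is a seminorm, (Q1), (Q2), (6), (8) and (11) give
$$\begin{aligned}
\sqrt{q(\mathbf F)}&\ge\sqrt{q(\mathbf h)}-\sqrt{q(\mathbf Xv)}-\sqrt B\big(\|\mathbf g-\mathbf h\|_n+\|\mathbf F-\mathbf f\|_n\big)\\
&\ge G\big(B^{-1/2}-CA^{-1/4}-C\|g\|_\infty\big).
\end{aligned}$$
By precompactness of $\mathcal H$, $\|g\|_\infty\to0$ uniformly as $\|g\|\to0$. Choose $c_0$ small and $A$ large. Then $q(\mathbf F)\ge G^2/(4B)$, and (9) gives
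$$T_{\zeta,K}\ge G^2/(8B)-CG^2/\sqrt A.$$
By (11), this exceeds the threshold for large $A$.

In the linear model $F=f$. The term $\|g\|_\infty$ is then absent, and the argument covers all $G\ge A\rho$.

### Power against large departures

Suppose $G>c_0$. The bound $\mu'\ge1/M$ and (A3) give
$$E[ef]\ge Ef^2/M\ge c_0^2/M^2.$$
Approximating $g$ by an element of $\mathcal N$ gives
$$E[ef]\le(|v|+1)\sup_{f'\in\mathcal F}|E[ef']|+C\epsilon_0.$$
For small $\epsilon_0$, the supremum is therefore bounded below by a positive constant. By (10), $T_\infty>\sqrt\delta$ for large $n$.

### Removing the split in the linear model

Compute $\hat\beta$ and the efficient test on the same sample, and omit $T_\infty$. Bounds (4) and (6) hold uniformly over sparse $v$, and $Q$ still depends only on $\mathbf X$. So only the cross term in (9) needs a new argument.

By (Q3′), (4) and (7), $\max_j\|Q^\circ\mathbf X_j\|_n^2\le C\sqrt K\,\nu_K$. Apply Hoeffding's inequality to $\varepsilon^\top Q^\circ\mathbf g$ and to each $\varepsilon^\top Q^\circ\mathbf X_j$. W.h.p., for all $(\zeta,K)$,
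$$\frac{|\varepsilon^\top Q^\circ\mathbf f|}{n}
\le C\sqrt{\frac\ell n}\Big(G+\|v\|_1\big(\sqrt K\,\nu_K\big)^{1/2}\Big)
\le C\sqrt{\frac\ell n}\,G+C\big(b_K|v|^2+\nu_K\big).$$
Thus (9) holds with the extra term $CG\sqrt{\ell/n}$. This term vanishes under $H_0$ and is at most $CG^2/A$ under the alternative. The rest of the proof is unchanged. ∎

## 6. Statistical lower bounds

It suffices to find a null law and a mixture of alternatives whose $n$-sample distributions have total variation distance $o(1)$.

Fix a smooth $\psi\in L^2_\perp$ that is supported in the interior of $\mathcal C$, is odd in $z_1$, and has $\|\psi\|_\infty=1$. Let $\psi_1,\dots,\psi_K$ be its copies on the $K$ cubes, each with supremum norm one. Put $h_\theta=\sum_k\theta_k\psi_k$. Then
$$h_\theta\in L^2_\perp,\qquad \|h_\theta\|=\|\psi\|\,|\theta|/\sqrt K.$$
For a constant $c_2>0$, we have $h_\theta\in\mathcal H^\alpha$ whenever $\|\theta\|_\infty\le c_2K^{-\alpha/d}$.

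### The term $\rho_0$

This is the classical argument [1, 4, 5]. Let $X$ be uniform on $[-1,1]^p$ and let $Y\in\{\pm1\}$. Under the null, $\eta=0$.

Under the alternative, $\eta=h_\theta(X_J)$. Here $J$ is uniform among $L=\lfloor p/d\rfloor$ disjoint blocks, and the $\theta_k=\pm a$ have independent fair signs. The likelihood ratio of one observation is $1+Y\mu(\eta)$.

Take two independent draws $\eta,\eta'$. If their blocks differ, oddness gives $E[\mu(\eta)\mu(\eta')]=0$. Otherwise this expectation is a sum of $K$ independent signs times a number at most $a^2/K$. Therefore
$$\chi^2\le L^{-1}\exp\big(\min\{n^2a^4/(2K),\,na^2\}\big).$$
Take $a=c\rho_0$, and take the largest level $K$ with $a\le c_2K^{-\alpha/d}$. For small $c$, the minimum is at most $\ell/2$. Hence $\chi^2\to0$.

### A family that hides the departure in the design

Let $p'=p-d$. Take independent variables $Z$, $N$ and $Y$, with $Z$ uniform on $\mathcal C$ and $N\sim N(0,I_{p'})$. The response $Y$ is standard normal in the linear model and a fair sign in the logistic model.

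For $S\subset\{1,\dots,p'\}$ with $|S|=s$, put $u=\mathbf 1_S/\sqrt s$ and
$$W=u\big(\tau Y+h_\theta(Z)\big)+N,\qquad X=(Z,W). \tag{12}$$
Call this law $P_{\tau,\theta,S}$. The law $P_0$, with $\tau=0$ and $\theta=0$, belongs to $H_0$. In (12), $Y$ is independent of $Z$, but it depends nonlinearly on $Z$ once $W$ is given.

**Lemma 6.** Suppose $0<\tau\le\delta$, $\|\theta\|_\infty\le1$ and $\tau\|\theta\|_\infty\le c_2K^{-\alpha/d}$. Then $P_{\tau,\theta,S}^{\otimes n}$ is uniformly within $o(1)$, in total variation, of $P^{\otimes n}$ for some $P\in H_1(c\tau|\theta|/\sqrt K)$.

*Proof.* Relative to its marginal law, $Y$ given $X$ has density proportional to
$$\exp\{\tau y(u^\top W-h_\theta(Z))-\tau^2y^2/2\}.$$

In the linear model, $Y$ given $X$ is therefore normal with variance $(1+\tau^2)^{-1}$ and mean
$$\eta(X)=\frac{\tau}{1+\tau^2}\big(u^\top W-h_\theta(Z)\big).$$
This has the required form. The sub-Gaussian bounds and (A1) are immediate. Also $\mathrm{Cov}(W|Z)\succeq I$, so (1) gives the remaining conditions.

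In the logistic model, $E[Y|X]=\tanh\eta(X)$, where
$$\eta(X)=\tau(u^\top W-h_\theta(Z))=\tau\xi,\qquad \xi=\tau Y+u^\top N.$$
Condition on $|\eta(X)|\le1$. This preserves the law of $Y$ given $X$. The variables $Z$, $\xi$ and $N-uu^\top N$ remain independent, and $\xi$ remains sub-Gaussian with variance tending to one. The design conditions thus hold as before. The conditioning costs at most $2ne^{-c/\delta^2}=o(1)$ in total variation. ∎

### The term $s\ell/n$

Let $S$ be uniform, and let $\theta$ be fixed or drawn independently of $S$. The law of $(Z_i,Y_i)_{i\le n}$ is the same under $P_0$ and under the mixture, so we condition on these variables.

The data matrix $\mathbf W$ is then $tu^\top$ plus standard Gaussian noise, where $t_i=\tau Y_i+h_\theta(Z_i)$. With primes denoting an independent copy of $(\theta,S)$, the conditional divergence satisfies
$$1+\chi^2=E\exp\big(t^\top t'\,|S\cap S'|/s\big). \tag{13}$$
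Comparing the hypergeometric law with the binomial, and using $s^3\le p$, gives
$$E\exp(\ell|S\cap S'|/6)\le\exp(s^2p^{1/6}/p')\to1. \tag{14}$$

Take $K=1$ and $\theta=\tau=\delta/6$. With probability tending to one, $\sum_iY_i^2\le2n$. On that event $|t|^2\le6n\tau^2=s\ell/6$, so $\chi^2\to0$ by (13) and (14). By Lemma 6, the separation is at least $c\delta^2$.

Using the larger of the two lower bounds proves Theorem 1(b). ∎

### Proof of Proposition 3

Put $\rho=(\delta^3/\sqrt n)^{2\alpha/(4\alpha+d)}$ and take a level $K\asymp\rho^{-d/\alpha}$. The hypotheses give $K\log n=o(n)$.

Let $\tau=c\delta$. Let $\theta_k=\pm\vartheta$ have independent fair signs, where $\vartheta^4=c^2\delta^2K/n$. Then $\tau\vartheta\asymp c^{3/2}\rho$, so Lemma 6 applies for small $c$.

Put $n_k=\sum_i\psi_k(Z_i)^2$ and $y_k=\sum_iY_i\psi_k(Z_i)$. With probability tending to one,
$$\sum_iY_i^2\le2n,\qquad \max_kn_k\le2n/K,\qquad \vartheta^2\sum_ky_k^2\le n.$$
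The last bound follows from $E\sum_ky_k^2\le n$ and $\vartheta\to0$. Now
$$t^\top t'=\tau^2\sum_iY_i^2+\sum_k\big[\tau y_k(\theta_k+\theta_k')+n_k\theta_k\theta_k'\big].$$
The bracketed terms are independent and centered. For $x\in[0,1]$, Hoeffding's lemma gives
$$E_{\theta,\theta'}e^{x\,t^\top t'}\le\exp\{Cx(n\tau^2+\vartheta^4n^2/K)\}\le e^{xs\ell/6}$$
when $c$ is small. Apply this with $x=|S\cap S'|/s$ in (13), and use (14). ∎

## 7. Proof of Theorem 2(b)

If $s<\sqrt n$, then $\rho_{\rm comp}\le C\rho_0\log n$. If this happens for infinitely many $n$, Theorem 1(b) gives the result. So assume $s\ge\sqrt n$. Put
$$\rho=(s/n)^{4\alpha/(4\alpha+d)},\qquad K\asymp(n/s)^{4d/(4\alpha+d)},\qquad k=\lfloor\sqrt K/\log n\rfloor,\qquad \omega=1/\log n,$$
where $K$ is a level. Then
$$\rho_{\rm comp}\le C\rho\log n,\qquad n^{c}\le K\le C(n/s)^{4/3}\le Cn^{2/3},\qquad (s/n)K^{1/4}\asymp K^{-\alpha/d}\asymp\rho.$$

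We start from a $(K+1)\times p'$ bit matrix with a possible planted $k\times s$ block $I\times S$. These parameters satisfy the conditions of the conjecture. We transform the matrix into a sample from (12). Steps 1 and 2 use the Gaussianization and rotation ideas of [17, 13].

**Step 1: make the entries Gaussian.** Define
$$\Lambda(x)=\big(e^{\omega x-\omega^2/2}-1\big)\,\mathbf 1\{|x-\omega/2|\le1/(2\omega)\}.$$
Then $|\Lambda|<1$. By symmetry about $\omega/2$, the interval has the same mass under $N(0,1)$ and $N(\omega,1)$. So $\Lambda$ has mean zero under $N(0,1)$.

Replace each one by an independent draw with density $1+\Lambda$ relative to $N(0,1)$. Replace each zero by a draw with density $1-\Lambda$. Rejection sampling does this efficiently.

A fair bit becomes exactly $N(0,1)$. A planted bit becomes $N(\omega,1)$ up to total variation $Ce^{-c\log^2n}$. Up to total error $o(1)$, the result is standard Gaussian noise, plus $\omega\mathbf 1_I\mathbf 1_S^\top$ in the planted case.

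**Step 2: rotate.** Multiply on the left by an orthogonal matrix whose first row is $\mathbf 1^\top/\sqrt{K+1}$. Then apply a Haar rotation to the last $K$ rows. Call the result $\mathbf G$.

The noise is still standard Gaussian. In the planted case, each column in $S$ has mean $(\sigma_0,\sigma)\in\mathbb R\times\mathbb R^K$, where
$$\sigma_0=\frac{\omega k}{\sqrt{K+1}}\asymp\log^{-2}n,\qquad
|\sigma|=(\omega^2k-\sigma_0^2)^{1/2}\asymp K^{1/4}\log^{-3/2}n.$$
The direction of $\sigma$ is uniform and independent of the noise. So, with probability tending to one,
$$\|\sigma\|_\infty\le C|\sigma|\sqrt{(\log n)/K}. \tag{15}$$

**Step 3: build the sample.** Draw $(Z_i,Y_i)_{i\le n}$ independently from their law under $P_0$. Let $H$ be the $n\times(K+1)$ matrix whose $i$th row is
$$\frac1{2\sqrt n}\big(Y_i,\sqrt K\psi_1(Z_i),\dots,\sqrt K\psi_K(Z_i)\big).$$
Its last $K$ columns are orthogonal. With probability tending to one, $\sum_iY_i^2\le2n$ and each cube contains at most $2n/K$ points. On this event $\|H\|_{\rm op}\le1$. Off this event, return an arbitrary answer.

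With a fresh standard Gaussian $n\times p'$ matrix $\mathbf G'$, set
$$\mathbf W=H\mathbf G+(I-HH^\top)^{1/2}\mathbf G'.$$
Output $((Z_i,W_i),Y_i)_{i\le n}$, where $W_i$ is the $i$th row of $\mathbf W$.

**Distribution of the output.** Given $(Z_i,Y_i)_{i\le n}$, the noise in $\mathbf W$ is standard Gaussian. Without a planted block, the output is therefore within $o(1)$ of $P_0^{\otimes n}$.

With a planted block, row $i$ has mean $u(\tau Y_i+h_\theta(Z_i))$, where
$$\tau=\tfrac12\sigma_0\sqrt{s/n},\qquad \theta=\tfrac12\sqrt{sK/n}\;\sigma.$$
The output is therefore within $o(1)$ of a mixture of the laws $P_{\tau,\theta,S}^{\otimes n}$. On the event (15),
$$\tau\le\delta,\qquad \|\theta\|_\infty\le C\sqrt{s/n}\,K^{1/4}\le C(s/n)^{1/6}\to0,\qquad
\tau\|\theta\|_\infty\le C\rho\log^{-3}n=o(K^{-\alpha/d}).$$
So Lemma 6 applies. The separation is of order
$$\tau|\theta|/\sqrt K\asymp\rho\log^{-7/2}n\gg\rho_{\rm comp}\log^{-5}n.$$

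Every step takes polynomial time. A polynomial-time test with $\limsup\mathcal R(\varphi,\rho_{\rm comp}/\log^5n)<1/2$ would thus detect the planted block with total error having $\limsup$ below $1/2$. This contradicts the conjecture. ∎
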